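\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A note on the $\CP^2$-genus and triangular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marengon, Miller, Ray, and Stipsicz proved that topologically slice knots can have arbitrarily large smooth $\CP^2$-genus. We derive this from two applications of the adjunction inequality for closed surfaces, together with Freedman's theorem on knots of Alexander polynomial one. The proof needs neither Heegaard Floer homology nor knot signatures, and it treats all degrees at once.
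\end{abstract}
\maketitle

\section{Introduction}

By Kronheimer and Mrowka's solution of the Thom conjecture~\cite{KM}, the least genus of a smooth, closed, connected surface of degree $d>0$ in $\CP^2$ is the triangular number
\[
\frac{(d-1)(d-2)}{2}.
\]
The gaps between triangular numbers grow without bound. In this note we use these gaps to find knots which bound no surface of small genus in a punctured $\CP^2$.

\subsection{Minimal genus problem for knots in $\CP^2$}
Write $(\CP^2)^\times=\CP^2\sm\mathring{B}^4\cong B^4\#\CP^2$. For a knot $K$ in $S^3=\partial(\CP^2)^\times$, consider all smooth, compact, connected, orientable, properly embedded surfaces in $(\CP^2)^\times$ with boundary $K$, in all homology classes. The smallest genus that occurs is the \emph{$\CP^2$-genus} $g_{\CP^2}(K)$. Its locally flat analogue never exceeds one~\cite{KPRT}, and it vanishes if $K$ is \emph{topologically slice}, i.e.\ bounds a locally flat disk in $B^4$. We give a new proof of the following result of Marengon, Miller, Ray, and Stipsicz.

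\begin{theorem}[{\cite[Theorem~1.1]{MMRS}}]\label{thm:main}
For every $n\geq 0$, some topologically slice knot $K$ satisfies $g_{\CP^2}(K)\geq n$.
\end{theorem}

Here is the idea. Let $J$ be a knot which cuts off a subsurface of genus $N$ from the standard Seifert surface of a $3$-strand torus knot. A surface of genus $g$ in $(\CP^2)^\times$ bounded by the mirror image of $J$ can be closed up in two ways, using either the subsurface or its complement. The adjunction inequalities for the two closed surfaces say that $N-1$ is within $g+1$ of a triangular number. We then choose $N-1$ in the middle of a long gap.

\subsection{Relation to earlier work}
The proof in~\cite{MMRS} combines two theories. Small degrees are excluded by Ozsv\'ath and Szab\'o's genus bound for the $\tau$-invariant in definite $4$-manifolds, along with the additivity of $\tau$ and Hedden's computation of it for Whitehead doubles. Large degrees are excluded by the Gilmer--Viro inequalities for Levine--Tristram signatures. These come from the $G$-signature theorem for a branched cover whose order is a prime factor of the degree, and the even and odd primes are treated separately. We replace all of this by one inequality about closed surfaces, which we need only for $\CP^2$ and $\CP^2\#2\ol{\CP^2}$. Both proofs obtain topological sliceness from Freedman's theorem.

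Excluding degrees by closing up a surface inside a larger $4$-manifold is a familiar strategy, used for particular knots in~\cite{Yas,AN,Pic}. Cutting a subsurface with Alexander polynomial one out of a complex curve is an idea of Rudolph~\cite{Rud84,Rud93}, and Baraglia~\cite{Bar} used complex curves in a similar way to bound the genus of quasipositive knots in other $4$-manifolds. Our knots come from the homological version of Rudolph's construction, due to Baader, Feller, Lewark, and Liechti~\cite{BFLL}. What we add is the two-sided estimate in Proposition~\ref{prop:gap}.

\section{Genera of knots on Seifert surfaces of torus knots}

We identify $H_2$ and $H^2$ of a closed, oriented $4$-manifold by Poincar\'e duality. The proof relies on two results. The first is the adjunction inequality underlying the Thom conjecture. The cases we need go back to~\cite{KM,LL} (see Remark~\ref{rem:class}), and we quote Strle's convenient formulation.

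\begin{theorem}[{\cite[Theorem~A]{Str}}]\label{thm:adj}
Let $X$ be a smooth, closed, connected, oriented $4$-manifold with $b_1(X)=0$ and $b_2^+(X)=1$, and let $c$ be a characteristic class with $c^2>\sigma(X)$. Every smoothly embedded, closed, connected, oriented surface $\Gamma\subseteq X$ with $[\Gamma]^2>0$ satisfies
\[
2g(\Gamma)-2\geq[\Gamma]^2-|c\cdot[\Gamma]|.
\]
\end{theorem}

\begin{theorem}[{\cite[Section~11.7]{FQ}}]\label{thm:freedman}
A knot with Alexander polynomial one is topologically slice.
\end{theorem}

Let $F_q\subseteq S^3$ be the usual Seifert surface of the closure of the $3$-braid $(\sigma_1\sigma_2)^q$, made of three disks and $2q$ bands. Deleting bands shows that $F_r\subseteq F_q$ for $r\leq q$. If $q$ is prime to $3$, then $F_q$ has genus $q-1$ and its boundary is the positive torus knot $T_{3,q}$.

\begin{proposition}\label{prop:gap}
Let $S$ be a compact, connected subsurface of genus $N\geq1$ in the interior of some $F_r$, whose boundary is a knot $J$. Suppose that the mirror image of $J$ bounds a smooth, compact, connected, oriented, properly embedded surface $\Sigma\subseteq(\CP^2)^\times$ of genus $g$, with $[\Sigma]=\pm d[\CP^1]$ and $d\geq0$. Then
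\[
N-g-2\ \leq\ \frac{(d-1)(d-2)}{2}\ \leq\ N+g.
\]
\end{proposition}

\begin{proof}
For the upper bound, cap off $\Sigma$ with a copy of $S$ pushed into the missing $4$-ball. This gives a closed surface of genus $N+g$ and degree $\pm d$ in $\CP^2$. Theorem~\ref{thm:adj} with $c=3[\CP^1]$ yields $2(N+g)-2\geq d^2-3d$, as required. (For $d=0$ this inequality is trivial.)

For the lower bound, take $q\geq r$ prime to $3$ with $q>d^2$, and consider the map
\[
\CP^1\to\CP^1\times\CP^1,\qquad t\mapsto(t^3,t^q).
\]
It is injective, it is an immersion away from $0$ and $\infty$, and it represents $3x+qy$, where $x$ and $y$ are the classes of the two factors. Near each of $(0,0)$ and $(\infty,\infty)$ its image is the curve $z^q=w^3$, that is, the cone on $T_{3,q}$. Outside small balls $B_0$ and $B_\infty$ about these points, the image is therefore a smooth annulus with a copy of $T_{3,q}$ at each end.

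Cap off one end with $F_q$, pushed into $B_\infty$. To the other end attach $F_q\sm\mathring S$, pushed into a collar of $\partial B_0$ in $B_0$ so as to form a cobordism of genus $q-1-N$ from $T_{3,q}$ to $J$. Reversing the orientation of $(\CP^2)^\times$ turns $\Sigma$ into a surface in $B^4\#\ol{\CP^2}$ with boundary $J$. So we may replace the rest of $B_0$ by $B^4\#\ol{\CP^2}$ and cap off $J$ with $\Sigma$. The result is a smooth, closed, connected, oriented surface $\Gamma$ in $X=(\CP^1\times\CP^1)\#\ol{\CP^2}$ with
\[
g(\Gamma)=2(q-1)-N+g\qquad\text{and}\qquad[\Gamma]=3x+qy-de,
\]
where $e$ is a suitable generator of $H_2(\ol{\CP^2};\Z)$.

The nonzero products among $x,y,e$ are $x\cdot y=1$ and $e^2=-1$. Hence $c=2x+4y-3e$ is characteristic, and $c^2=7>-1=\sigma(X)$. Both $[\Gamma]^2=6q-d^2$ and $c\cdot[\Gamma]=2q+12-3d$ are positive, so Theorem~\ref{thm:adj} gives
\[
4q-6-2N+2g\ \geq\ (6q-d^2)-(2q+12-3d).
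\]
The terms in $q$ cancel, leaving $(d-1)(d-2)\geq2(N-g-2)$.
\end{proof}

Next we need topologically slice knots to which the proposition applies. Their existence is known from~\cite[Section~2]{BFLL} (see also~\cite{Lie}), and we include the short computation for completeness.

\begin{lemma}\label{lem:knots}
For every $N\geq1$, the interior of $F_{9N+1}$ contains a compact, connected subsurface of genus $N$ whose boundary is a knot with Alexander polynomial one.
\end{lemma}

\begin{proof}
On the usual Seifert surface of the closure of $\beta=\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^2$, let $u_1,\dots,u_4$ be the loops through consecutive $\sigma_1$-bands, and let $v_1,v_2,v_3$ be the loops through consecutive $\sigma_2$-bands. They are the cores of Hopf bands plumbed along the tree with edges
\[
u_1u_2,\quad u_2u_3,\quad u_3u_4,\quad v_1v_2,\quad v_2v_3,\quad u_3v_2.
\]
With suitable orientations, the Seifert form $V$ has diagonal entries $-1$, the two entries belonging to an edge are $0$ and $1$ in some order, and all other entries vanish. Put
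\[
a=u_2+2u_3+u_4+v_1+2v_2+v_3\qquad\text{and}\qquad b=u_1.
\]
Then $V(a,a)=-12+12=0$, and the matrix of $V$ on $a,b$ is $M=\left(\begin{smallmatrix}0&1\\0&-1\end{smallmatrix}\right)$ or its transpose. Note that $\det(tM-M^T)=t$.

The word $\beta^N$ is obtained from $(\sigma_1\sigma_2)^{9N+1}$ by deleting letters. Thus $F_{9N+1}$ carries $N$ such pairs $a_i,b_i$. Different pairs lie in disjoint balls, so the Seifert matrix on their span is block diagonal, with blocks $M$ or $M^T$. In particular, up to signs, these classes extend to a symplectic basis of $H_1(F_{9N+1};\Z)$. The mapping class group of a surface with connected boundary surjects onto the symplectic group~\cite[Chapter~6]{FM}, so their span is $H_1(S;\Z)$ for a subsurface $S$ of genus $N$ with connected boundary. The Alexander polynomial of $\partial S$ is the unit $t^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
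Set $m=n+1$ and $N=2m^2+1$, and let $K$ be the mirror image of the knot from Lemma~\ref{lem:knots}. It is topologically slice by Theorem~\ref{thm:freedman}. By Proposition~\ref{prop:gap}, some triangular number lies within $g_{\CP^2}(K)+1$ of $N-1=2m^2$. But $2m^2-m=\binom{2m}{2}$ and $2m^2+m=\binom{2m+1}{2}$ are consecutive triangular numbers. Hence $g_{\CP^2}(K)+1\geq m$, that is, $g_{\CP^2}(K)\geq n$.
\end{proof}

\begin{remark}\label{rem:class}
The obvious class to use in Proposition~\ref{prop:gap} is the first Chern class $2x+2y-e$ of the blow-up $X$. It gives $N-g\leq d(d-1)/2$, an estimate of the same form as the $\tau$-invariant bound in~\cite{MMRS}. This leaves no gap, since every $N$ lies between $(d-1)(d-2)/2$ and $d(d-1)/2$ for some $d$. Our class $c$ is the reflection of the obvious one in the $(-1)$-sphere of class $y-e$.

In the standard basis $h=x+y-e$, $e_1=x-e$, $e_2=e-y$ for $X\cong\CP^2\#2\ol{\CP^2}$, we have $c=3h-e_1-e_2$. So the only instances of Theorem~\ref{thm:adj} used above are the Thom conjecture~\cite{KM} and the usual adjunction inequality for the twice blown-up plane~\cite{LL}.
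\end{remark}

\begin{remark}
The same surfaces give a linear bound for every $N$. For odd $k$, the class $2x+\frac{k^2+7}{4}y-ke$ is characteristic of square $7$. Taking $|k-2d/3|\leq1$ and $q$ large, we obtain from Theorem~\ref{thm:adj} that
\[
2(N-g)\leq d^2-kd+\tfrac34(k^2-1)\leq\tfrac23d^2.
\]
The upper bound in Proposition~\ref{prop:gap} gives $d^2\leq2(N+g)+3d$, so $5g\geq N-3d$. It also gives $d\leq2\sqrt N+2$ when $g\leq N$. Therefore the mirror image of $J$ has $\CP^2$-genus at least $(N-6\sqrt N-6)/5$.
\end{remark}

\end{document}
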